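\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newenvironment{proof}[1][Proof]{\par\medskip\noindent\emph{#1 ---\;}}{\hfill\textbf{Q.E.D.}\par\medskip}

\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbb G}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\e}{\varepsilon}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\hyp}[1]{$(\mathbf H_{\mathrm{#1}})$}
\newcommand{\head}[1]{\par\bigskip\noindent\textit{#1 ---}}
\newcommand{\step}[2]{\par\medskip\noindent\textbf{(#1)} \textit{#2}}
\newcommand{\entry}[2]{\par\medskip\noindent #1 --- \emph{#2}}

\begin{document}

\title{Comparison Results for Ventcell Boundary Conditions without Blow-Up}
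\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the comparison theorem of Barles and Chasseigne for fully nonlinear parabolic equations with Ventcell boundary conditions, in bounded or unbounded smooth domains. Maximizing over the tangential variables reduces the problem to a one-dimensional Neumann problem. $(i)$ For first-order equations we obtain their whole result, without its two quasiconvexity assumptions. $(ii)$ For second-order equations we obtain it under strict ellipticity in the normal direction. The inequality by which they formalize this property is equivalent to it for nonlinearities which are convex or concave in the Hessian, but weaker in general. A counterexample shows that comparison can fail under that weaker inequality.
\end{abstract}

\section{Introduction}

In the theory of viscosity solutions, uniqueness, Perron's method and the convergence of approximations all rest on comparing a semicontinuous subsolution with a semicontinuous supersolution; see Crandall, Ishii and Lions \cite{CIL}. We study this question for
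\begin{equation}\label{eq}
u_t+F(x,t,Du,D^2u)=0\quad\text{in }\Omega\times(0,T),
\end{equation}
where $\Omega\subset\R^N$, with the Ventcell boundary condition
\begin{equation}\label{bc}
\G(x,t,Du,D_T^2u)=0\quad\text{on }\partial\Omega\times(0,T).
\end{equation}
Here $M_T=(I-n\otimes n)M(I-n\otimes n)$ and $n$ is the outward unit normal. The model case is
\begin{equation}\label{flat}
\Omega=\{x_N>0\},\qquad -u_{x_N}+G(x',t,D_{x'}u,D^2_{x'x'}u)=0 .
\end{equation}
Boundary conditions are taken in the relaxed sense: at a boundary contact point, at least one of the inequalities associated with \eqref{eq} and \eqref{bc} must hold.

\head{The aim of this article}
Comparison results for this problem are due to Barles and Chasseigne \cite[Theorems 4.1 and 4.2]{BC}, and we know of no other proof. They rescale the two functions by a twin blow-up, truncate them, pass to half-relaxed limits and regularize these limits. In the first-order case they also mollify the subsolution, which requires quasiconvexity. We replace all these steps by one lemma, common to both cases.

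\head{A necessary correction}
We depart from the statement of \cite{BC} on one point. Its second-order result is announced for equations which are strictly elliptic in the normal direction, and this is what we prove. The hypothesis displayed there, however, is only the growth condition \eqref{growth} below. The two agree when $F$ is convex or concave in $D^2u$, hence for linear and Bellman equations. For general $F$ \emph{we do not prove the statement with \eqref{growth} alone, because it is false} (Theorem~\ref{thm:counter}). No other hypothesis is strengthened.

\head{The difficulty and the strategy}
For Neumann conditions, Lions \cite{Li}, Ishii \cite{Is} and Barles \cite{Ba} add to the test-function a term $\gamma(x_N-y_N)$, with $\gamma$ read from the boundary condition. In \eqref{flat}, $\gamma$ would depend on matrices which are known only after the test-function has been chosen. We break this circle in three steps.
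\begin{enumerate}
\item[$(i)$] A doubling of variables sends both maximum points to the boundary.
\item[$(ii)$] We subtract a tangential paraboloid from each function and optimize over $(x',t)$. The resulting functions of $x_N$ satisfy Neumann conditions in which the matrices are \emph{fixed} (Lemma~\ref{lem:profile}).
\item[$(iii)$] An elementary one-dimensional comparison gives the contradiction.
\end{enumerate}

\head{Earlier work}
We keep from \cite{BC} the purpose of step $(i)$, the treatment of $t$ as a tangential variable, and the use of the distance function to produce strict subsolutions. Reduction to one dimension is the idea behind the blow-ups of Lions and Souganidis \cite{LS} and of Forcadel, Imbert and Monneau \cite{FIM1,FIM2}; for Kirchhoff conditions, Morfe \cite{Mo} showed that the blow-up can be avoided. Lemma~\ref{lem:profile} is the classical proof of the Jensen--Ishii Lemma \cite[Appendix]{CIL} followed by a cut-off. Related regularizations are used for uniformly elliptic transmission problems in \cite{SS,Er}. In Section~\ref{sec:second}, the concave part of the penalization goes back to Ishii and Lions \cite{IL} and also appears in \cite{BC}, and the logarithmic loss is absorbed by an argument of Osgood type.

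\head{Organization}
Section~\ref{sec:chart} flattens the boundary. Section~\ref{sec:prelim} contains the hypotheses and the main lemma. The results are stated in Section~\ref{sec:results}, and comparison is proved in Sections~\ref{sec:first} and~\ref{sec:second}. The counterexample, on which nothing else depends, occupies Section~\ref{sec:counter}. Two routine facts are checked in the Appendix.

\section{The Boundary Condition in Local Coordinates}\label{sec:chart}

Let $d$ be the signed distance to $\partial\Omega$, positive in $\Omega$, and put $n=-Dd$ near $\partial\Omega$. The structure imposed on $\G$ in \cite{BC} amounts to the existence of $\bar c>0$ such that
\begin{equation}\label{oblique}
\G(x,t,p+\lambda n,M_T-\lambda D^2d)\ge\G(x,t,p,M_T)+\bar c\lambda\qquad(\lambda\ge0).
\end{equation}
A \emph{boundary chart} is a local $C^{2,1}$ diffeomorphism $\Xi$ whose last component is $d$. After a rotation one may take $\Xi(x)=(x',d(x))$; the normal coordinates of \cite{BC} are another example. A function with derivatives $(p,M)$ in the chart has derivatives
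\begin{equation}\label{change}
\big(A^Tp,\ A^TMA+\Gamma p\big),\qquad A=D\Xi,\quad \Gamma p=\textstyle\sum_ip_iD^2\Xi_i,
\end{equation}
in the original variables. The matrix $A$ maps tangent vectors into $\R^{N-1}\times\{0\}$. So the tangential part of $A^TMA$ involves only the block $M'=M_{x'x'}$, and \eqref{bc} becomes
\[
B(x',t,Du,D^2_{x'x'}u)=0\quad\text{on }\{x_N=0\}.
\]
Since $A^Te_N=-n$ and $\Gamma e_N=D^2d$, \eqref{oblique} becomes
\begin{equation}\label{mono}
B(x',t,p-\lambda e_N,M')\ge B(x',t,p,M')+\bar c\lambda\qquad(\lambda\ge0).
\end{equation}
In the case \eqref{flat}, $B=-p_N+G$. We shall not need to solve $B=0$ for $p_N$.

\section{Preliminaries}\label{sec:prelim}

Subsolutions are always bounded and upper semicontinuous, and supersolutions bounded and lower semicontinuous. A subsolution is \emph{strict} if its inequalities hold with $\le-\eta$ in place of $\le0$, for some $\eta>0$. For symmetric matrices and $\beta>0$, we write
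\[
X\preceq_\beta Y\quad\text{if}\quad Xa\cdot a-Yb\cdot b\le\beta|a-b|^2\ \text{ for all }a,b .
\]

\subsection{Hypotheses}

\entry{\hyp{\Omega}}{The domain.} $\Omega$ is of class $W^{4,\infty}$, and the distance to $\partial\Omega$ coincides near $\partial\Omega$ with a function of $W^{4,\infty}(\Omega)$, still denoted by $d$.

\entry{\hyp{Gen}}{General structure.} $F$ and $\G$ are continuous, nonincreasing in the matrix variable, and Lipschitz continuous in $(p,M)$ uniformly in $(x,t)$. Moreover \eqref{oblique} holds.

\entry{\hyp{Cont}}{Dependence on $(x,t)$.} Let $H=F$, or $H=B$ in some boundary chart around any given boundary point. For space-time points $P,Q$ in a compact set, there is a modulus $\varpi$ such that $X\preceq_\beta Y$ implies
\begin{equation}\label{cont}
H(Q,p,Y)-H(P,p,X)\le\varpi(S),\qquad S:=|P-Q|(1+|p|)+\beta|P-Q|^2 .
\end{equation}

This is the corresponding assumption of \cite{BC} with its additional matrix terms set to zero, so it asks for no more. The next lemma is proved in the Appendix.

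\begin{lemma}\label{lem:cont}
Let $H$ be nonincreasing in $M$, uniformly Lipschitz continuous in $(p,M)$, and satisfy \eqref{cont}.

$(i)$ Property \eqref{cont} is preserved by the change of variables \eqref{change}.

$(ii)$ On a compact convex set, for each $\e>0$ one may replace $\varpi(S)$ by $\e+C_\e S$.
\end{lemma}

In particular, one could equally impose \eqref{cont} on $\G$ in the original variables. The last two hypotheses are alternatives. Each is required in a neighborhood of every point of $\partial\Omega\times(0,T)$, with local constants $\nu,C>0$.

\entry{\hyp{NC}}{Normal coercivity.} $F$ does not depend on $M$, and
\[F(x,t,\lambda n)\ge\nu|\lambda|-C\qquad(\lambda\in\R).\]

\entry{\hyp{NE}}{Strict normal ellipticity.} For all $p$ and $M$,
\[F(x,t,p,M+\lambda n\otimes n)\le F(x,t,p,M)-\nu\lambda\qquad(\lambda\ge0).\]

\begin{remark}\label{rem:growth}\rm
The hypothesis \hyp{NSE} displayed in \cite{BC} reads
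\begin{equation}\label{growth}
\pm F(x,t,p,M\pm\lambda n\otimes n)\le-\nu\lambda+C(1+|p|+|M|)\qquad(\lambda>0).
\end{equation}
It follows from \hyp{NE} and \hyp{Gen}. Conversely, it implies \hyp{NE} if $f(\lambda)=F(x,t,p,M+\lambda n\otimes n)$ is convex or concave. Indeed, every difference quotient of $f$ is then at most the limit of $f(\lambda)/\lambda$, at $+\infty$ in the first case and at $-\infty$ in the second, and this limit is at most $-\nu$.
\end{remark}

Besides standard facts on penalized maxima \cite[Proposition 3.7]{CIL}, we use two classical results.

\entry{\textbf{(JI)}}{The Jensen--Ishii Lemma} \cite[Theorem 3.2]{CIL}. Let $f$ and $-g$ be upper semicontinuous on locally compact subsets of a Euclidean space. Suppose that $f(P)-g(Q)-\Theta(P,Q)$ has a local maximum at $(\bar P,\bar Q)$, near which $\Theta$ is $C^2$. Then for each $\e>0$ there are $(D_P\Theta,X)\in\bar J^{2,+}f(\bar P)$ and $(-D_Q\Theta,Y)\in\bar J^{2,-}g(\bar Q)$ with $\diag(X,-Y)\le D^2\Theta+\e I$.

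\entry{\textbf{(JA)}}{The theorems of Alexandrov and Jensen} \cite[Theorem A.2 and Lemma A.3]{CIL}. A maximum point of a semiconvex function on a Euclidean space is a limit of points of twice differentiability along which the Hessians converge to a nonpositive matrix.

\subsection{Reduction to a local statement}\label{sec:local}

As in \cite{BC}, comparison comes in a global and a local form.

\entry{\textbf{(GCR)}}{Global comparison.} If $u$ is a subsolution and $v$ a supersolution of \eqref{eq}-\eqref{bc}, both defined on $\Ob\times[0,T)$, and $u\le v$ at $t=0$, then $u\le v$ everywhere.

\entry{\textbf{(LCR)}}{Local comparison.} Let $\mathcal C=(\Ob\cap D)\times(t_1,t_2]$, where $D$ is an open ball and $0\le t_1<t_2<T$. If $u,v$ are defined on $\overline{\mathcal C}$ and are a subsolution and a supersolution in $\mathcal C$, then $u-v$ attains its maximum on $\overline{\mathcal C}\setminus\mathcal C$.

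\medskip
At a terminal time $t_0$, contact with test-functions is understood relative to $\{t\le t_0\}$. Sub- and supersolutions keep their property when restricted to such a set. To see this, make the contact strict, add $\pm j(t-t_0)_+^3$ to the test-function and let $j\to\infty$. The new term has no spatial derivatives, and its time derivative has the favorable sign.

Both forms of comparison follow from a single property.

\entry{\textbf{(NM)}}{No maximum.} Let $x_0\in\Ob$ and $0<t_0<T$. If $u$ is a strict subsolution and $v$ a supersolution in a neighborhood of $P_0=(x_0,t_0)$ relative to $\Ob\times(0,t_0]$, then $P_0$ is not a local maximum point of $u-v$ in this set.

\begin{proposition}\label{prop:reduce}
Under \hyp{\Omega} and \hyp{Gen}, {\rm\textbf{(NM)}} implies {\rm\textbf{(LCR)}} and {\rm\textbf{(GCR)}}.
\end{proposition}

\begin{proof}
Let $\chi=(1+|x|^2)^{1/2}+k_1(\|d\|_\infty-d)+k_2t$ and $\kappa>0$. By \hyp{Gen}, replacing $u$ by $u-\kappa\chi$ lowers the left-hand side of \eqref{bc} by at least $\kappa(\bar ck_1-C)$, and that of \eqref{eq} by at least $\kappa(k_2-C(1+k_1))$. So $u-\kappa\chi$ is strict if $k_1$, and then $k_2$, are large.

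By \textbf{(NM)}, the maximum of $u-\kappa\chi-v$ over $\overline{\mathcal C}$ is not attained in $\mathcal C$. In the global case, its maximum over $\Ob\times[0,t_2]$ exists for each $t_2<T$, because $\chi\to\infty$ as $|x|\to\infty$, and it must be attained at $t=0$. Let $\kappa\to0$.
\end{proof}

From now until the end of Section~\ref{sec:second}, we assume \hyp{\Omega}, \hyp{Gen}, \hyp{Cont} and \emph{suppose that} \textbf{(NM)} \emph{fails at $P_0$}. Subtracting $|P-P_0|^4$ from $u$, and reducing $\eta$ and the neighborhood, we make the maximum strict.

If $x_0\in\Omega$, the usual argument applies: at a maximum point of $u(P)-v(Q)-\alpha|P-Q|^2$, \textbf{(JI)} and \eqref{cont} give $\eta\le\varpi(S)$, while $S\to0$ as $\alpha\to\infty$. Hence $x_0\in\partial\Omega$.

We work in a boundary chart and write $z=(x',t)\in\R^N$, $r=x_N$, $P=(z,r)$ and $P_0=(z_0,0)$. For some $\rho\le1/2$, $P_0$ is the only maximum point of $u-v$ on $Z\times[0,\rho]$, where
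\[Z=\{z:|z-z_0|\le\rho,\ t\le t_0\}.\]
For a tangential gradient $q=(q',q_t)$ and a normal derivative $\lambda$, set
\[
\cF(P,q,\lambda,M)=q_t+F(x,t,(q',\lambda),M_{xx}),\qquad
\cB(z,q,\lambda,X)=B(x',t,(q',\lambda),X_{x'x'}),
\]
where $F$ is now written in the chart. These operators are Lipschitz continuous in the derivatives and satisfy \eqref{cont}. In \hyp{NC} and \hyp{NE}, $n$ becomes $-e_N$.

\subsection{Normal profiles}

In both cases we shall maximize
\begin{equation}\label{Phi}
\Phi=u(z,r)-v(w,s)-\alpha|z-w|^2-\theta(r,s)
\end{equation}
over $z,w\in Z$ and $(r,s)$ in a compact set $\Delta\subset[0,\rho]^2$. The choice of $\theta$ and $\Delta$ will ensure that, along a sequence $\alpha\to\infty$, the maximum points $\bar P=(\bar z,\bar r)$, $\bar Q=(\bar w,\bar s)$ satisfy
\begin{equation}\label{conv}
\bar P,\bar Q\to P_0,\qquad \alpha|\bar P-\bar Q|^2\to0 .
\end{equation}
Put $p=2\alpha(\bar z-\bar w)$, so that $|p|=o(\sqrt\alpha)$, and define
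\begin{align*}
\phi(z)&=p\cdot(z-\bar z)+4\alpha|z-\bar z|^2,& U(r)&=\max_{z\in Z}\,[u(z,r)-\phi(z)],\\
\psi(w)&=p\cdot(w-\bar w)-4\alpha|w-\bar w|^2,& V(s)&=\min_{w\in Z}\,[v(w,s)-\psi(w)].
\end{align*}
The functions $U$ and $-V$ are bounded and upper semicontinuous. Expanding the square gives
\[\alpha|z-w|^2\le\alpha|\bar z-\bar w|^2+\phi(z)-\psi(w),\]
with equality only at $(\bar z,\bar w)$. Therefore
\begin{equation}\label{max1d}
U(r)-V(s)-\theta(r,s)\ \text{ attains its maximum over $\Delta$ at }(\bar r,\bar s),
\end{equation}
and $\bar z$, $\bar w$ are the only optimal points for $U(\bar r)$, $V(\bar s)$.

Since $u$ is bounded, an optimal point $z$ for any $U(r)$ satisfies $|z-\bar z|=O(\alpha^{-1/2})$. So $|z-z_0|<\rho$ and $|D\phi(z)|\le\alpha$ when $\alpha$ is large, which we assume. The same holds for $V$.

\begin{lemma}\label{lem:profile}
There is a constant $c\ge8$, depending only on $N$, with the following properties. Below, $\tau$ is any $C^2$ function of one variable.

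$(i)$ If $U-\tau$ has a local maximum at $r\in(0,\rho)$ and $z$ is optimal for $U(r)$, then
\begin{equation}\label{EU}
\cF\big((z,r),D\phi(z),\tau'(r),\diag(c\alpha I,\tau''(r))\big)\le-\eta .
\end{equation}
If $V-\tau$ has a local minimum at $s\in(0,\rho)$ and $w$ is optimal for $V(s)$, then
\begin{equation}\label{EV}
\cF\big((w,s),D\psi(w),\tau'(s),\diag(-c\alpha I,\tau''(s))\big)\ge0 .
\end{equation}

$(ii)$ Suppose that $\bar r=\bar s=0$. There are matrices $X\preceq_{4\alpha}Y$, independent of $\tau$, such that:

if $U-\tau$ has a local maximum at $0$, then \eqref{EU} holds or $\cB(\bar z,p,\tau'(0),X)\le-\eta$;

if $V-\tau$ has a local minimum at $0$, then \eqref{EV} holds or $\cB(\bar w,p,\tau'(0),Y)\ge0$.
\end{lemma}

\begin{proof}
For $(i)$, use $\phi+\tau$ and $\psi+\tau$ as test-functions. We prove $(ii)$ in three steps.

\smallskip\noindent\textbf{1.} \emph{The matrices.} For $\xi,\zeta\in\R^N$, let
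\[
f(\xi)=\max_{z\in Z}\,[u(z,0)-4\alpha|z-\xi|^2],\qquad g(\zeta)=\min_{w\in Z}\,[v(w,0)+4\alpha|w-\zeta|^2].
\]
We have $|z-w|^2\le4|z-\xi|^2+2|\xi-\zeta|^2+4|\zeta-w|^2$. Equality holds at $\bar z$, $\bar w$, $\bar\xi=\bar z-p/(8\alpha)$, $\bar\zeta=\bar w+p/(8\alpha)$. So the semiconvex function $f(\xi)-g(\zeta)-2\alpha|\xi-\zeta|^2$ is maximal at $(\bar\xi,\bar\zeta)$. By \textbf{(JA)}, there are points $(\xi_j,\zeta_j)\to(\bar\xi,\bar\zeta)$ of twice differentiability with
\[D^2f(\xi_j)\to X,\qquad D^2g(\zeta_j)\to Y,\qquad X\preceq_{4\alpha}Y .\]
Note that $-8\alpha I\le X\le4\alpha I$. We continue with $U$; the argument for $V$ is symmetric.

\smallskip\noindent\textbf{2.} \emph{Inserting $X$ into the paraboloid.} Let $z_j$ be optimal for $f(\xi_j)$. It is unique, since $p_j:=Df(\xi_j)=8\alpha(z_j-\xi_j)$. Put $X_j=D^2f(\xi_j)+I/j$. For $z=z_j+a\in Z$ with $a\ne0$, uniqueness gives
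\[
u(z,0)-u(z_j,0)<p_j\cdot a+4\alpha|a|^2 .
\]
If moreover $|a|\le\rho_j$, for some small $\rho_j\in(0,1/j)$, then
\[
u(z,0)-u(z_j,0)\le f(\xi_j+a)-f(\xi_j)<p_j\cdot a+\tfrac12X_ja\cdot a .
\]
Fix a smooth $\chi:\R^N\to[0,1]$, supported in the unit ball and equal to $1$ near $0$. Set
\[
\phi_j(z)=4\alpha|z-\xi_j|^2+\chi(a/\rho_j)\big(\tfrac12X_ja\cdot a-4\alpha|a|^2\big),\qquad a=z-z_j .
\]
A convex combination of the two strict inequalities shows that $z_j$ is the \emph{only} maximum point of $u(\cdot,0)-\phi_j$ on the whole of $Z$. Furthermore $D^2\phi_j(z_j)=X_j$, and $D^2\phi_j\le c\alpha I$ everywhere for large $j$, with $c=c(N)$. Finally, $\phi_j$ converges in $C^1(Z)$ to $4\alpha|z-\bar\xi|^2$, which is $\phi$ plus a constant.

\smallskip\noindent\textbf{3.} \emph{Passing to the limit.} Let $U-\tau$ have a local maximum at $0$. After adding $r^4$ to $\tau$, the point $(\bar z,0)$ is the only maximum point of $u-\phi-\tau$ on some $Z\times[0,r_0]$. Hence maximum points of $u-\phi_j-\tau$ on this set converge to $(\bar z,0)$.

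If the $\cF$-inequality holds at infinitely many of them, we get \eqref{EU}. Otherwise, for large $j$, they lie on $\{r=0\}$ and the $\cB$-inequality holds there. By Step 2 they are the points $(z_j,0)$, so $\cB(z_j,D\phi_j(z_j),\tau'(0),X_j)\le-\eta$. Let $j\to\infty$.
\end{proof}

\section{Statement of the Results}\label{sec:results}

\begin{theorem}\label{thm:main}
Assume \hyp{\Omega}, \hyp{Gen}, \hyp{Cont}, and either \hyp{NC} or \hyp{NE}. Then {\rm\textbf{(LCR)}} and {\rm\textbf{(GCR)}} hold for \eqref{eq}-\eqref{bc}, and in particular in the half-space case \eqref{flat}.
\end{theorem}

This contains the first-order part of \cite[Theorems 4.1 and 4.2]{BC}, with no quasiconvexity of $F$ or $G$. It gives the second-order part with \hyp{NE} in place of \eqref{growth}; see Remark~\ref{rem:growth}. Some such change is unavoidable.

\begin{theorem}\label{thm:counter}
In the half-space of $\R^6$, with the boundary condition $-u_{x_6}-u_{x_5x_5}=0$, there is an $F$ which satisfies \eqref{growth}, as well as \hyp{Gen} and \hyp{Cont} in the form given in \cite{BC}, and for which {\rm\textbf{(GCR)}} fails.
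\end{theorem}

To prove Theorem~\ref{thm:main}, it remains to reach a contradiction in the situation described at the end of Section~\ref{sec:local}.

\section{Proof of Theorem~\ref{thm:main} in the First-Order Case}\label{sec:first}

Here $\cF$ has no matrix argument, and \hyp{NC} gives
\begin{equation}\label{coerc}
\cF(P,q,\lambda)\le0\quad\Longrightarrow\quad|\lambda|\le C(1+|q|).
\end{equation}

\step{a}{Both maximum points are on the boundary.}
By \eqref{mono}, we can fix $K\ge1$ such that $\cB(z,q,-3K\alpha,2\alpha I)>0$ whenever $\alpha\ge1$ and $|q|\le\alpha$. In \eqref{Phi}, take $\Delta=[0,\rho]^2$ and
\[
\theta(r,s)=K\alpha\,\frac{(r-s)^2}{r+s},\qquad\theta(0,0)=0 .
\]
The function $\theta/\alpha$ is continuous, vanishes for $r=s$ and is at least $(r-s)^2$. So \eqref{conv} holds.

Suppose that $(\bar r,\bar s)\ne(0,0)$, and let $m=(\bar r-\bar s)/(\bar r+\bar s)\in[-1,1]$. Then $\theta$ is smooth near $(\bar r,\bar s)$, and at this point
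\[\theta_r=K\alpha\,m(2-m),\qquad\theta_r+\theta_s=-2K\alpha m^2 .\]
If $\bar r=0$, then $\theta_r=-3K\alpha$, and the $\cB$-inequality for $u$ fails. So in all cases $\cF(\bar P,p,\theta_r)\le-\eta$, and \eqref{coerc} gives $K\alpha|m|\le|\theta_r|=o(\sqrt\alpha)$. It follows that $\theta_r+\theta_s\to0$. It also follows that $|m|<1$, so $\bar s>0$ and $\cF(\bar Q,p,-\theta_s)\ge0$. Subtracting,
\[
\eta\le\varpi\big(|\bar P-\bar Q|(1+|p|+|\theta_r|)\big)+C|\theta_r+\theta_s|\to0 .
\]
Hence $\bar r=\bar s=0$ for large $\alpha$.

\step{b}{The one-dimensional comparison.}
Fix such an $\alpha$, and take $X,Y$ from Lemma~\ref{lem:profile}. By \eqref{mono}, $b(\lambda)=\cB(\bar z,p,\lambda,X)$ is a decreasing bijection of $\R$. Define $\gamma$ by $b(\gamma)=-\eta/2$, and let $(r_j,s_j)$ maximize
\[U(r)-V(s)-\gamma(r-s)-j(r-s)^2-r^2\]
over $[0,\rho]^2$. By \eqref{max1d}, $U(r)-V(r)\le U(0)-V(0)$. Therefore $r_j,s_j\to0$, $U(r_j)\to U(0)$ and $V(s_j)\to V(0)$. By semicontinuity, optimal points for $U(r_j)$ and $V(s_j)$ then converge to the unique optimal points $\bar z$ and $\bar w$ for $U(0)$ and $V(0)$.

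The slopes of the test-functions are $\lambda_j=\gamma+2j(r_j-s_j)$ for $V$, and $\lambda_j+2r_j$ for $U$. If $r_j=0$, then $\lambda_j\le\gamma$ and $b(\lambda_j)>-\eta$. So \eqref{EU} holds for every large $j$. By \eqref{coerc}, a subsequence of $\lambda_j$ converges to some $\lambda$, and
\[\cF(\bar P,p,\lambda)\le-\eta,\qquad|\lambda|\le C(1+|p|).\]
If \eqref{EV} holds infinitely often along this subsequence, then $\cF(\bar Q,p,\lambda)\ge0$. Otherwise $s_j=0$ eventually, so that $\lambda\ge\gamma$, and
\[\cB(\bar z,p,\lambda,X)\le-\eta/2,\qquad\cB(\bar w,p,\lambda,Y)\ge0 .\]
In both cases \eqref{cont} gives
\[\eta/2\le\varpi\big(C|\bar z-\bar w|(1+|p|)+4\alpha|\bar z-\bar w|^2\big).\]
This contradicts \eqref{conv} for large $\alpha$. \hfill\textbf{Q.E.D.}

\section{Proof of Theorem~\ref{thm:main} in the Second-Order Case}\label{sec:second}

By \hyp{NE} and \hyp{Gen}, there is $C_0>0$, independent of $\alpha$, such that for slopes $|\tau'|\le\alpha$,
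\begin{equation}\label{curv}
\eqref{EU}\ \Longrightarrow\ \tau''\ge-C_0\alpha,\qquad\qquad\eqref{EV}\ \Longrightarrow\ \tau''\le C_0\alpha .
\end{equation}
Let $K=C_0+3$. A second constant $K'>4K$ will be chosen in Step (c), independently of $\alpha$.

\step{a}{The penalization.}
For integers $k\ge3$, let
\[
\ell_k=4^{-k},\qquad\omega_k=\frac1{k\log k},\qquad\alpha_k=\frac{\omega_k}{\ell_k^2},
\]
and let $M_k$ be the maximum of $u(z,r)-v(w,s)-\alpha_k|z-w|^2$ on $(Z\times[0,\rho])^2$ under the constraint $|r-s|\le\ell_k$. The corresponding maximum points tend to $(P_0,P_0)$. The sequence $M_k$ is bounded, and it is nonincreasing because $\alpha_{k+1}\ge2\alpha_k$. Since $\sum\omega_k=\infty$, there are infinitely many $k$ with
\[M_{k-1}-M_{k+1}\le\omega_k .\]
We let $k\to\infty$ along these values and drop the index from $\ell,\omega,\alpha$. Note that $\alpha\ell\to\infty$ and $\omega\log(1/\ell)\to0$.

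Write $\delta=r-s$ and $h=r+s$. In \eqref{Phi}, take $\Delta=[0,\rho]^2\cap\{|\delta|\le\ell\}$ and
\[
\theta=K\alpha\Big(2\ell\sqrt{\delta^2+\ell^2h^2}-\delta^2\Big)+K'\omega\int_0^h\log\frac2{\sigma+\ell^2}\,d\sigma .
\]
On $\Delta$ we have $\theta\ge K\alpha\ell|\delta|$. At a maximum point for $M_{k+1}$, we have $|\delta|\le\ell/4$ and $h\to0$, so $\theta\le(K/2+o(1))\omega$. Consequently
\[
M_{k+1}-\big(\tfrac K2+o(1)\big)\omega\le\max\Phi\le M_{k-1}-\tfrac\alpha2|\bar z-\bar w|^2-K\alpha\ell|\bar r-\bar s| .
\]
Since $1+K/2<K$, we obtain for large $k$
\begin{equation}\label{close}
|\bar r-\bar s|<\ell,\qquad|\bar z-\bar w|\le\sqrt{2K}\,\ell .
\end{equation}
Thus the constraint on $\delta$ is inactive. Also $\max\Phi\ge(u-v)(P_0)-o(1)$, so \eqref{conv} holds.

On $\Delta\setminus\{(0,0)\}$, we have $|\theta_\delta|\le4K\alpha\ell$ and $0\le\theta_h\le2K\omega+K'\omega\log(2/\ell^2)$. Hence, for large $k$,
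\begin{equation}\label{slopes}
|\theta_r|,|\theta_s|\le\Lambda:=5K\alpha\ell=o(\alpha),\qquad|\theta_r+\theta_s|\le\kappa,\quad\text{where }\kappa\to0 .
\end{equation}

In Steps (b) and (c) we suppose that $(\bar r,\bar s)\ne(0,0)$, and $\delta,h$ denote the values at this point.

\step{b}{Both points are then interior, and $h\ge\ell^2$.}
Apply \textbf{(JI)} to \eqref{max1d}. By \eqref{curv}, the second derivative obtained for $U$ is at least $-C_0\alpha$ if $\bar r>0$, and the one for $V$ is at most $C_0\alpha$ if $\bar s>0$. Evaluate the matrix inequality on the vector $(\bar r,\bar s)$ and let $\e\to0$. The square root in $\theta$ is homogeneous of degree one and contributes nothing, so
\[
-C_0\alpha h^2\le-2K\alpha\delta^2-K'\alpha\,\frac{\ell^2h^2}{h+\ell^2} .
\]
As $K\ge C_0$ and $K'\ge2C_0$, this gives $|\delta|<h$, that is $\bar r,\bar s>0$, and $h\ge\ell^2$.

\step{c}{This is impossible.}
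Let $\mu=(K'/2-2K)\omega/h$. Using $\sqrt{\delta^2+\ell^2h^2}\ge\ell h$ and $h+\ell^2\le2h$, we find for $a,b\in\R$ and large $k$
\[
D^2\theta\,(a,b)\cdot(a,b)\le\frac{2K\alpha}h(a-b)^2-\mu(a+b)^2\le\beta(a-b)^2-2\mu a^2,\qquad\beta:=\frac{(2K+1)\alpha}h .
\]
The second inequality uses $(a+b)^2\ge2a^2-(a-b)^2$ and $\mu\le\alpha/h$. Let $e$ be the unit vector in the $r$-direction. Since $\beta\ge2\alpha$, \textbf{(JI)} applied to $\Phi$ with $\e=\omega$ gives matrices $X,Y$ such that
\[
\cF(\bar P,p,\theta_r,X)\le-\eta,\qquad\cF(\bar Q,p,-\theta_s,Y)\ge0,\qquad X+2\mu\,e\otimes e-\omega I\preceq_\beta Y+\omega I .
\]
By \eqref{close} and \eqref{slopes}, the quantity $S$ in \eqref{cont} is at most $C\omega/h$, where $C$ depends only on $K$. Use \hyp{NE}, and then Lemma~\ref{lem:cont}$(ii)$ with $\e=\eta/2$:
\[
\eta+2\nu\mu\le\cF(\bar Q,p,-\theta_s,Y)-\cF(\bar P,p,\theta_r,X+2\mu\,e\otimes e)\le\frac\eta2+C_1\frac\omega h+C(\kappa+\omega).
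\]
The constant $C_1$ depends neither on $K'$ nor on $k$. We choose $K'$ so that $\nu(K'-4K)>C_1$. Then $\eta/2\le C(\kappa+\omega)$, which is false for large $k$. Hence $\bar r=\bar s=0$.

\step{d}{The one-dimensional comparison.}
Take $X,Y$ from Lemma~\ref{lem:profile}, and subtract constants so that $U(0)=V(0)=0$. Let $r_1=\alpha^{-2}$, which is less than $\ell$. By \eqref{max1d} and \eqref{slopes},
\[U(r_1)\le\Lambda r_1,\qquad V(r_1)\ge-\Lambda r_1,\qquad U(r_1)-V(r_1)\le\kappa r_1 .\]
So $\lambda=\max(U(r_1)/r_1,-\Lambda)$ satisfies $|\lambda|\le\Lambda$, $U(r_1)\le\lambda r_1$ and $V(r_1)\ge(\lambda-\kappa)r_1$.

Let $\tau(r)=\lambda r+C_0\alpha\,r(r_1-r)$. The maximum of $U-\tau$ on $[0,r_1]$ is attained at some point of $[0,r_1)$. There $|\tau'|\le\alpha$ and $\tau''=-2C_0\alpha$, so \eqref{EU} fails by \eqref{curv}. By Lemma~\ref{lem:profile}, this point is $0$ and
\[\cB(\bar z,p,\lambda+C_0/\alpha,X)\le-\eta .\]
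The same argument for $V$, with $\tau(s)=(\lambda-\kappa)s-C_0\alpha\,s(r_1-s)$, gives
\[\cB(\bar w,p,\lambda-\kappa-C_0/\alpha,Y)\ge0 .\]
Subtracting and using \eqref{cont} and \eqref{close}, we get $\eta\le\varpi(C\omega)+C(\kappa+1/\alpha)$. The right-hand side tends to $0$, a contradiction. \hfill\textbf{Q.E.D.}

\section{A Counterexample under the Growth Condition}\label{sec:counter}

We prove Theorem~\ref{thm:counter}. The notation of this section is independent of the previous ones. We construct a function which solves the problem up to bounded errors and becomes discontinuous at a small time $t_*$. It consists of a saddle which steepens and of an oscillating boundary layer. The term of $F$ which ensures \eqref{growth} stays bounded on this function.

Write $x=(y,z,r)\in\R^4\times\R\times[0,\infty)$, so that the boundary condition is $-u_r-u_{zz}=0$. Let $T=1$ and $s=t_*-t$. No constant below depends on $t_*$.

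\step{a}{The saddle.}
For $Y=(\xi,\zeta)\in\R^2\times\R^2$ and $R^2=1+|Y|^2$, let
\[
W=\frac{|\xi|^2-|\zeta|^2}{R^2},\qquad E=Y\cdot DW=\frac{2W}{R^2},\qquad\Gamma=\frac{1-W^2}{R^2}.
\]
We have $1-W=(1+2|\zeta|^2)/R^2$, $1+W=(1+2|\xi|^2)/R^2$ and
\[DW=2R^{-2}\big((1-W)\xi,\,-(1+W)\zeta\big).\]
The second derivative of $W$ is $2(1-W)/R^2$ along a unit vector $(\xi_1,0)$ with $\xi_1\perp\xi$. It is $-2(1+W)/R^2$ along a unit vector $(0,\zeta_1)$ with $\zeta_1\perp\zeta$. These formulas give
\begin{equation}\label{saddle}
\lambda_{\max}(D^2W)\ge\Gamma,\qquad\lambda_{\min}(D^2W)\le-\Gamma,\qquad\Gamma\ge R^{-4},\qquad|DW|^2\le4\Gamma\le4 .
\end{equation}
Also $|E|\le\min(R|DW|,2R^{-2})$, so $|E|^3\le2|DW|^2$. The derivatives of order $i\ge0$ of $E$ and of $|DW|^2$ are $O(R^{-2-i})$.

\step{b}{The equation.}
For $s>0$, set
\[
\ell=s^{68},\quad h=s^{106},\quad\beta=17s^{16},\quad\sigma^2=\beta h=17s^{122},\quad\rho=r/h,\quad\vartheta=z/\sqrt h,
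\]
\[
A=\frac{E}{|DW|^2+s^3}\ \text{ evaluated at }Y=y/\ell,\qquad b=-32s^{13}A .
\]
By (a),
\begin{equation}\label{Abounds}
|A|\le2s^{-2},\qquad|A_t|\le Cs^{-7},\qquad|D_y^iA|\le Cs^{-3-3i}\ell^{-i}R^{-2-i}\quad(0\le i\le2).
\end{equation}
In particular $b=O(s^{11})$. With $a^\pm=\max(\pm a,0)$, define $F=F_0+\Pi$ by
\begin{align*}
F_0&=\beta(p_r-2M_{zz})-\sigma^2(1+b\cos\vartheta)M_{rr}-2\sigma^2\min(|p_y|^2,4\ell^{-2})\cos\vartheta,\\
\Pi&=\big(M_{rr}+10\lambda_{\max}(M_{yy})\big)^--\big(M_{rr}+10\lambda_{\min}(M_{yy})\big)^+,
\end{align*}
and $F_0=0$ for $s\le0$.

We check the hypotheses. The function $\Pi$ is Lipschitz continuous, nonincreasing in $M$ and independent of $(x,t)$. The coefficients $\sqrt\beta$ and $\sigma\sqrt{1+b\cos\vartheta}$, extended by $0$, are bounded and locally Lipschitz continuous in $(x,t)$. The largest derivative is $\sigma|D_yb|=O(s^{61+13-6-68})=O(1)$. The last term of $F_0$ vanishes at $p=0$ and has Lipschitz constant $O(\sigma^2/\ell)=O(s^{54})$ in $p$. Since $\vartheta=zs^{-53}$, its derivatives in $(z,t)$ are $O((1+|z|)|p|)$.

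This gives \hyp{Gen} and \hyp{Cont}. The version of \hyp{Cont} in \cite{BC} allows in the matrix inequality a term $\delta I$, and a matrix whose size and Lipschitz constant in $(x,t)$ are $O(1+|p|)$. For $\Pi$ and for the linear second-order terms, these add only $O(\delta+|P-Q|(1+|p|))$, so that version holds too. Finally
\[F(x,t,0,\lambda e_6\otimes e_6)=-\big(1+\sigma^2(1+b\cos\vartheta)\big)\lambda,\]
with $\sigma=0$ for $s\le0$. Lipschitz continuity then gives \eqref{growth} with $\nu=1$.

\step{c}{An approximate solution.}
Let $\mathcal L=\partial_\rho-2\partial_\vartheta^2-\partial_\rho^2$, and let $\mu>0$ solve $\mu^2+\mu=8$. The functions
\[
\phi=\Big(1-\frac{e^{-\rho}}2\Big)\cos\vartheta,\qquad
\psi=\frac{e^{-\rho}}8+\frac1{24}\Big(\frac{5e^{-\mu\rho}}{\mu+4}-e^{-\rho}\Big)\cos2\vartheta
\]
satisfy $\mathcal L\phi=2\cos\vartheta$ and $\mathcal L\psi=\phi_{\rho\rho}\cos\vartheta$. At $\rho=0$, they satisfy $\phi_\rho+\phi_{\vartheta\vartheta}=0$ and $\psi_\rho+\psi_{\vartheta\vartheta}=-1/8$. Put $L=(s^{17}+r)^4$ and $\bar u=u_0+u_1+u_2$, where
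\[
u_0=W(y/L),\qquad q=|D_yu_0|^2,\qquad u_1=h^2q\,(\phi+b\psi),\qquad u_2=-4s^{20}A\,e^{-r/s^{34}} .
\]
Then $q\le4\ell^{-2}$ and $u_1+u_2=O(s^{18})$, so $|\bar u|\le2$. We claim that, for $|z|\le1$, $r\le1$ and small $s>0$,
\begin{equation}\label{approx}
|\bar u_t+F(x,t,D\bar u,D^2\bar u)|\le C,\qquad\quad|\bar u_r+\bar u_{zz}|\le1\ \text{ at }r=0 .
\end{equation}

From now on $R$ is evaluated at $y/L$. For $r\le s^{17}$ we have $\ell\le L\le16\ell$, so \eqref{Abounds} remains valid. For $r\ge s^{17}$, the terms of $\bar u$ containing $A$ and their derivatives are smaller than any power of $s$, because of the exponentials. We also have
\[|D_y^i\partial_r^jq|\le C(LR)^{-2-i}s^{-17j},\qquad|q_t|\le Cs^{-1}\ell^{-2}.\]

\smallskip\noindent\emph{The boundary condition.} At $r=0$ we have $L=\ell$, and
\[
\bar u_r+\bar u_{zz}=-4s^{-17}E-\tfrac18hqb+4s^{-14}A+O(h^2|q_r|).
\]
Since $-hqb/8=4s^{-17}|DW|^2A$, the first three terms cancel by the definition of $A$. The remainder is $O(s^{59})$.

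\smallskip\noindent\emph{The term $\bar u_t+F_0$.} First, $\partial_tu_0+\beta\partial_ru_0=0$. Next, apply the linear part of $F_0$ to $u_1$, without letting $\partial_r$ act on $q$. The result is
\[\sigma^2q\,\big(\mathcal L-b\cos\vartheta\,\partial_\rho^2\big)(\phi+b\psi)=2\sigma^2q\cos\vartheta-\sigma^2qb^2\psi_{\rho\rho}\cos\vartheta .\]
The first term on the right cancels the last term of $F_0$ evaluated at $D_yu_0$. The remaining contributions are all bounded:
\[
\begin{array}{ll@{\qquad}ll}
\sigma^2qb^2 & O(s^{8}), & \sigma^2\partial_r^2(u_0+u_2) & O(s^{72}),\\[2pt]
\partial_tu_1 & O(s^{22}), & \text{terms containing }q_r\text{ or }q_{rr} & O(s^{75}),\\[2pt]
\partial_tu_2 & O(s^{13}), & \beta\,\partial_ru_2 & O(s^2|A|)=O(1),
\end{array}
\]
and the error in the last term of $F_0$, which is at most $Cs^{54}|D_y(u_1+u_2)|=O(1)$.

\smallskip\noindent\emph{The term $\Pi$.} Let $\gamma=L^{-2}\Gamma(y/L)$. By \eqref{saddle}, $q\le4\gamma$ and $L^{-2}R^{-4}\le\gamma$. The bounds above give
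\[|D_y^2(u_1+u_2)|\le Cs^{11}L^{-2}R^{-4}+1\le\gamma/2+1 .\]
So $\lambda_{\max}(D_y^2\bar u)\ge\gamma/2-1$ and $\lambda_{\min}(D_y^2\bar u)\le1-\gamma/2$. On the other hand, each of $\partial_r^2u_0$, $\partial_r^2u_2$, $hq_r$ and $h^2q_{rr}$ is $O(L^{-1}R^{-2}+1)$. Hence
\[|\bar u_{rr}|\le q+C(\sqrt\gamma+1)\le5\gamma+C .\]
Therefore $\Pi(D^2\bar u)$ is bounded, and \eqref{approx} is proved.

\step{d}{Failure of comparison.}
Let $\chi=10z^2+(\frac12-21r)^2+C_2t$. Then $\chi_r+\chi_{zz}=-1$ at $r=0$. By \eqref{approx}, for $C_2$ large and independent of $t_*$, the functions $\bar u-\chi$ and $\bar u+\chi$ are a classical subsolution and supersolution in $\{|z|\le1,\ r\le1,\ t<t_*\}$. We now fix $t_*\le1/(4C_2)$, small enough for the previous steps.

Constants are solutions, and $\chi\ge10$ if $|z|\ge1$ or $r\ge1$. So for every integer $j\ge1$ the functions
\[
\max\Big(\bar u-\chi-\frac1{js},\,-2\Big)\qquad\text{and}\qquad\min\Big(\bar u+\chi+\frac1{js},\,2\Big),
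\]
extended by $-2$ and $2$ for $t\ge t_*$, are a continuous subsolution and supersolution on $\Ob\times[0,1)$. Let $u$ be the upper semicontinuous envelope of the supremum of the first family. Let $v$ be the lower semicontinuous envelope of the infimum of the second. Such envelopes are again a subsolution and a supersolution \cite[Lemma 4.2]{CIL}. They are bounded, and $u\le\bar u\le v$ at $t=0$.

At $x=(\ell Y,0,0)$, $\bar u$ tends to $W(Y)$ as $s\to0$, and $W$ takes every value in $(-1,1)$. Since $\chi(0,t_*)\le1/2$, we conclude that
\[u(0,t_*)\ge\tfrac12>-\tfrac12\ge v(0,t_*).\]
So \textbf{(GCR)} fails. \hfill\textbf{Q.E.D.}

\section*{Appendix: Proof of Lemma~\ref{lem:cont}}

Let $X\preceq_\beta Y$. Then $X\le Y$, so ellipticity settles the case $P=Q$. We assume that $P\ne Q$.

\medskip\noindent$(i)$ Increasing $\beta$ by $(1+|p|)/|P-Q|$ at most doubles $S$, and ensures that $|p|^2/\beta\le S$. Let $X^*$ and $Y^*$ be the matrices obtained from $X$ at $P$ and from $Y$ at $Q$ by \eqref{change}. Since $A$ and $\Gamma$ are Lipschitz continuous,
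\begin{align*}
X^*a\cdot a-Y^*b\cdot b&\le\beta|A(P)a-A(Q)b|^2+C|p|\,|a-b|\,(|a|+|b|)+C|p|\,|P-Q|\,|b|^2\\
&\le C\beta|a-b|^2+CS(|a|^2+|b|^2).
\end{align*}
Thus $X^*-CSI\preceq_{C\beta}Y^*+CSI$. The two transformed gradients differ by at most $CS$. So \eqref{cont} holds in the chart with the modulus $\varpi(CS)+CS$.

\medskip\noindent$(ii)$ Given an integer $k\ge1$, put $X_0=X$ and define
\[X_jb\cdot b=\sup_a\Big[Xa\cdot a-\frac{k\beta}j|a-b|^2\Big]\qquad(1\le j\le k).\]
These suprema are at most $Yb\cdot b$. So they define quadratic forms, and $X_k\le Y$. The inequality $\frac1{j+1}|a-b|^2\le\frac1j|a-a'|^2+|a'-b|^2$, or the definition when $j=0$, gives $X_j\preceq_{k\beta}X_{j+1}$. Divide the segment $[P,Q]$ into $k$ equal parts, apply \eqref{cont} on each, and add:
\[H(Q,p,Y)-H(P,p,X)\le k\,\varpi(S/k).\]
Choose $S_0>0$ with $\varpi\le\e$ on $[0,S_0]$, and take $k=\lceil S/S_0\rceil$. The right-hand side is then at most $\e+\e S/S_0$. \hfill\textbf{Q.E.D.}

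\end{document}
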